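\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}[thm]{Conjecture}
\newcommand{\cH}{\mathcal H}

\title{A linear forest relaxation of the strong Bordeaux Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is $(2,0,0)$-colorable if its vertices can be partitioned into two independent sets and a set inducing maximum degree at most $2$. Liu, Li and Yu proved this property for planar graphs with no $5$-cycle and no two triangles sharing a vertex. We prove it for planar graphs with no $5$-cycle and no two triangles sharing an edge. More generally, $5$-cycles are allowed if they share no edge with a shorter cycle, and the third set can be chosen to induce a disjoint union of paths.
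\end{abstract}
\maketitle

\section{Introduction}

Three-colorability of planar graphs is NP-complete, but triangle-free planar graphs are always $3$-colorable by Gr\"otzsch's theorem \cite{G59}. Several conjectures have tried to readmit triangles at the price of excluding $5$-cycles. Steinberg (see \cite{S93}) conjectured that it suffices to exclude $4$-cycles as well. Borodin and Raspaud proposed conditions on the triangles instead. Two cycles are \emph{intersecting} if they share a vertex, and \emph{adjacent} if they share an edge.

\begin{con}[Bordeaux Conjecture, \cite{BR03}]\label{weak}
Planar graphs without $5$-cycles and intersecting triangles are $3$-colorable.
\end{con}

\begin{con}[Strong Bordeaux Conjecture, \cite{BR03}]\label{strong}
Planar graphs without $5$-cycles and adjacent triangles are $3$-colorable.
\end{con}

Borodin and Glebov \cite{BG11} proved Conjecture~\ref{weak} when the triangles are at distance at least $2$. Cohen-Addad, Hebdige, Kr\'al', Li and Salgado \cite{CHKLS} disproved both Steinberg's conjecture and Conjecture~\ref{strong}. Under these two hypotheses, therefore, some monochromatic edges must be allowed.

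A graph is \emph{$(c_1,c_2,c_3)$-colorable} if it has a $3$-coloring in which color $i$ induces maximum degree at most $c_i$. The graphs of Conjecture~\ref{strong} are $(1,1,1)$-colorable by Xu \cite{X08} and $(1,1,0)$-colorable by Huang, Li and Yu \cite{HLY}. Colorings with two proper colors have needed more restrictive hypotheses. A planar graph without $5$-cycles is known to be $(2,0,0)$-colorable if it has
\begin{itemize}
\item no intersecting triangles (Liu, Li and Yu \cite{LLY}), or
\item no $4$-cycles (Chen, Wang, Liu and Xu \cite{CWLX}), or
\item no adjacent triangles and no adjacent $4$-cycles (Li, Yin and Yu \cite{LYY}).
\end{itemize}

Our theorem contains all three results. Let $\cH$ be the family of planar graphs in which any two adjacent cycles of length at most $5$ are both $4$-cycles or both $5$-cycles. A triangle adjacent to a $4$-cycle yields a $5$-cycle or two adjacent triangles. Hence $\cH$ consists of the planar graphs with no adjacent triangles and no $5$-cycle adjacent to a shorter cycle. A coloring with colors $1,2,3$ is \emph{good} if colors $2$ and $3$ form independent sets and color $1$ induces a \emph{linear forest}, that is, a disjoint union of paths.

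\begin{thm}\label{main}
Every graph in $\cH$ has a good coloring.
\end{thm}

\begin{cor}\label{cor}
Every planar graph without $5$-cycles and adjacent triangles is $(2,0,0)$-colorable.
\end{cor}

Adjacent triangles cannot be allowed in Corollary~\ref{cor}, even if $K_4$ is excluded and $2$ is replaced by any constant $k$ (compare \cite{CLO}). To see this, give a vertex $v$ \emph{children} by attaching $k+1$ copies of $K_4^-$, each having $v$ and a new child as its nonadjacent pair. In a $(k,0,0)$-coloring, if $v$ has color $1$, then so does one of its children. Grow three generations from a vertex $z$, and join $z$ to every child of the third generation. This graph is planar, and each of its cycles lies in one copy of $K_4^-$ or has length at least $6$. If $z$ has color $1$, then so does a neighbor of $z$. Attaching $k+1$ such graphs at each vertex of a triangle gives the required example.

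By \cite{CHKLS}, the $2$ in Corollary~\ref{cor} cannot be replaced by $0$. We do not decide whether it can be replaced by $1$, and we do not settle Conjecture~\ref{weak}.

Following \cite{X08,LLY}, we prove a precoloring statement. A cycle $C$ of $G$ is \emph{admissible} if $|C|\in\{3,4,5,7\}$, or if $|C|=6$ and some edge of $C$ lies on no $4$-cycle of $G$. A \emph{superextension} of a map $\varphi:V(C)\to\{1,2,3\}$ is an extension to $V(G)$ that is good on $G-V(C)$ and gives different colors to the ends of every edge with exactly one end on $C$.

\begin{thm}\label{ext}
If $C$ is an admissible cycle of a graph $G\in\cH$, then every nonconstant map $V(C)\to\{1,2,3\}$ has a superextension.
\end{thm}

Theorem~\ref{main} follows at once. A triangle-free graph is covered by Gr\"otzsch's theorem. Otherwise, color one triangle properly and take a superextension.

The word ``nonconstant'' is needed. If one $7$-cycle of the prism $C_7\mathbin{\square}K_2$ is colored entirely with $1$, a superextension would properly $2$-color the other one. The same exception has to be made in \cite[Theorem 1.4]{LLY}; our proof uses no result of that paper.

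The proof is by discharging. The identification of opposite vertices of one or two $4$-faces is adapted from \cite{X08,LLY}. The main new step is Lemma~\ref{key}, a single inequality between the total deficit of the $3$-vertices and the total surplus of the $5^+$-vertices. It replaces the usual list of configurations around triangles, including the recursively defined special faces of \cite{LLY}.

Section~\ref{prelim} fixes the terminology, Section~\ref{reduce} treats the reducible configurations, and Section~\ref{discharge} contains the discharging.

\section{Preliminaries}\label{prelim}

All graphs are finite and simple. We write $d(x)$ for the degree of a vertex or face. The terms $k$-vertex, $k^+$-vertex and $k^-$-vertex refer to degree equal to, at least and at most $k$, and likewise for faces. An \emph{angle} at a vertex of a plane graph is a pair of edges consecutive around it, together with the face between them. For a real function $g$ and a set $X$, let $g(X)=\sum_{x\in X}g(x)$.

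The family $\cH$ is closed under taking subgraphs, and an admissible cycle stays admissible in every subgraph containing it. In a graph of $\cH$, an edge of a $4$-cycle lies on no triangle and on no $5$-cycle.

To color a vertex \emph{properly} is to give it a color missing from its colored neighbors. A superextension is \emph{reduced} if every vertex outside $C$ with color $1$ has a neighbor of color $2$ and a neighbor of color $3$. Any superextension can be made reduced by repeatedly recoloring a violating vertex properly with $2$ or $3$. No vertex acquires color $1$ in this process.

\section{Reducible configurations}\label{reduce}

Suppose that Theorem~\ref{ext} is false, and choose a counterexample $(G,C,\varphi)$ with $|V(G)|+|E(G)|$ minimum. Vertices outside $V(C)$ are called \emph{interior}; there is at least one.

A chord of $C$ imposes no condition, so $C$ has no chord. If $C$ had vertices on both sides in a drawing of $G$, we could superextend $\varphi$ to the two sides separately. We therefore draw $G$ with $C$ bounding the outer face. From now on, \emph{face} means inner face unless stated otherwise.

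\begin{prop}\label{basic}
\begin{enumerate}[\rm(a)]
\item $G$ is connected, and every interior vertex is a $3^+$-vertex.
\item Every $5^-$-face is bounded by a cycle. Two $5^-$-faces with a common edge are both $4$-faces or both $5$-faces.
\end{enumerate}
\end{prop}

\begin{proof}
A component not containing $C$ has a good coloring, by Gr\"otzsch's theorem or by minimality applied to a properly colored triangle. An interior $2^-$-vertex can be deleted and then colored properly. This proves (a). As $G$ has minimum degree at least $2$, a facial walk that is not a cycle has length at least $6$. Now (b) follows from $G\in\cH$.
\end{proof}

\begin{lem}\label{sep}
No admissible cycle other than $C$ has a vertex inside it.
\end{lem}

\begin{proof}
Suppose that $Y$ is such a cycle. Delete the vertices inside $Y$ and superextend $\varphi$ to what remains. Since $C$ has no chord, $Y$ either has an edge with exactly one end on $C$ or lies in $G-V(C)$. In both cases its coloring is nonconstant. By minimality, this coloring superextends to the graph formed by $Y$ and its inside. The two colorings together form a superextension of $\varphi$, a contradiction.
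\end{proof}

\begin{lem}\label{path}
Let $f=abcd$ be a $4$-face with $b$ and $d$ interior. If $P$ is an $a$--$c$ path of length at most $5$ containing no edge of $f$, then $P$ has length $4$ and each of its edges lies on a $4$-cycle.
\end{lem}

\begin{proof}
If $P$ contained $b$ or $d$, that vertex would split $P$ into two paths of length at least $2$. One of them would have length exactly $2$ and form a triangle with an edge of $f$, which is impossible.

Thus $P$, $abc$ and $adc$ divide the plane into three regions, one of which is $f$. By symmetry, the unbounded region is bounded by $P\cup adc$. This cycle has length at most $7$, differs from $C$, and has $b$ inside it. By Lemma~\ref{sep} it is not admissible, which proves the assertion.
\end{proof}

\begin{lem}\label{fold}
Let $h$ be an interior vertex.
\begin{enumerate}[\rm(a)]
\item If $d(h)\le4$, then $h$ is not opposite to an interior $3$-vertex on any $4$-face.
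\item If $d(h)=5$, then any two $4$-faces on which $h$ is opposite to an interior $3$-vertex share an edge at $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise, for some $r\in\{1,2\}$, we have $d(h)\le r+3$ and there are $4$-faces $f_i=ha_ix_ic_i$, $1\le i\le r$, such that each $x_i$ is an interior $3$-vertex and the $2r$ vertices $a_i,c_i$ are distinct. Neither $a_i$ nor $c_i$ is adjacent to another neighbor of $h$, because edges of $f_i$ lie on no triangle. In particular, $x_i$ is not adjacent to $h$. If $r=2$, then $x_1\ne x_2$ since $d(x_1)=3$. By Lemma~\ref{path}, the only common neighbors of $a_i$ and $c_i$ are $h$ and $x_i$.

At most one of $a_i,c_i$ lies on $C$, since an arc of $C$ of length at most $3$ between them would contradict Lemma~\ref{path}. Moreover, if one of them, say $a_i$, lies on $C$, then $c_i$ has no neighbor $y$ on $C$. Indeed, apply Lemma~\ref{path} to the two $a_i$--$y$ arcs of $C$, each followed by $yc_i$. The shorter arc must have length $3$. The other then has length at most $4$, and so also has length $3$. Thus $|C|=6$ and all edges of $C$ lie on $4$-cycles, contrary to admissibility.

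For each $i$, delete $x_i$, identify $a_i$ and $c_i$ into a vertex $m_i$, and keep one edge $hm_i$. The resulting graph $G'$ is simple and planar, contains $C$, and satisfies $d_{G'}(h)\le3$. Every edge of $G'$ other than the edges $hm_i$ comes from a unique edge of $G$.

Let $Z$ be a cycle of length at most $5$ in $G'$. Lift its edges to $G$. If $Z$ uses $hm_i$, choose the lift that meets the lift of the other edge of $Z$ at $m_i$. There are three possibilities.
\begin{itemize}
\item The lifted edges form a cycle.
\item They form an $a_i$--$c_i$ path containing no edge of $f_i$. By Lemma~\ref{path}, $|Z|=4$ and all lifted edges lie on $4$-cycles.
\item They form two paths from $\{a_1,c_1\}$ to $\{a_2,c_2\}$. Then $Z$ uses neither $hm_1$ nor $hm_2$, so it avoids $h$. Each path forms with $h$ a cycle through an edge of $f_1$, so neither has length $1$ or $3$. Hence both have length $2$. Again $|Z|=4$ and all lifted edges lie on $4$-cycles.
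\end{itemize}
Consequently, every triangle or $5$-cycle of $G'$ lifts to a cycle of the same length, and such a cycle uses no edge $hm_i$. Every edge on a $4$-cycle of $G'$ comes from an edge on a $4$-cycle of $G$. It follows that $G'\in\cH$ and that $C$ is admissible in $G'$.

Take a reduced superextension of $\varphi$ to $G'$. Give $a_i$ and $c_i$ the color of $m_i$, and then color $x_i$ properly. By the second paragraph, no edge with exactly one end on $C$ is monochromatic. If $h$ has color $1$ in $G'$, it has at most one neighbor of color $1$ there. So splitting $m_i$ either just splits a vertex of the linear forest, or replaces a pendant edge $m_ih$ by the path $a_ihc_i$. In the latter case, the other edge of the forest at $m_i$, if any, becomes incident with just one of $a_i,c_i$. We still have a linear forest, and hence a superextension to $G$, a contradiction.
\end{proof}

We now introduce the quantities needed for the main lemma. For a vertex $v$ on a $5^-$-face $f$, define its \emph{share} $\tau(v,f)$ as follows.
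\begin{itemize}
\item If $d(f)=3$, then $\tau(v,f)=1$. If $d(f)=5$, then $\tau(v,f)=\frac15$.
\item If $d(f)=4$, then $\tau(v,f)=0$ when $v$ is an interior $3$-vertex, $\tau(v,f)=1$ when the opposite vertex is an interior $3$-vertex, and $\tau(v,f)=\frac12$ otherwise.
\end{itemize}
By Lemma~\ref{fold}(a), this is well defined, and the shares on $f$ sum to $6-d(f)$.

An interior vertex is
\begin{itemize}
\item \emph{big} if it is a $5^+$-vertex;
\item a \emph{link} if it is a $4$-vertex on two $3$-faces;
\item a \emph{donor} if it is a $4$-vertex on exactly one $3$-face;
\item \emph{light} if it is a $3$-vertex on a $3$-face;
\item \emph{needy} if it is a $3$-vertex on a $3$-face or a $5$-face.
\end{itemize}
By Proposition~\ref{basic}(b), a needy vertex is on no $4$-face, and a light vertex is on no $5$-face. The \emph{surplus} of a big vertex $z$ is
\[
\sigma(z)=2d(z)-6-\sum_f\tau(z,f),
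\]
where $f$ ranges over the $5^-$-faces at $z$.

\begin{lem}\label{surplus}
Every big vertex $z$ satisfies $\sigma(z)\ge0$.
\end{lem}

\begin{proof}
Shares are at most $1$, which settles the case $d(z)\ge6$. Let $d(z)=5$. If $z$ is on a $3$-face, at least two of its angles belong to $6^+$-faces, so its shares sum to at most $3$. Otherwise Lemma~\ref{fold}(b) shows that at most two shares equal $1$, and the sum is at most $2+\frac32<4$.
\end{proof}

Each needy vertex $v$ has a \emph{trail} $v_0,\dots,v_m$ with $v_0=v$. If $v$ is not light, then $m=0$. If $v$ is light, let $T_0$ be its $3$-face. As long as the two vertices of $T_i$ other than $v_i$ are a big vertex and a link, let $v_{i+1}$ be that link and let $T_{i+1}$ be the other $3$-face at $v_{i+1}$.

The pair $(v_{i+1},T_{i+1})$ determines $(v_i,T_i)$, and $v_0$ is not a link. Hence the process stops, and no pair $(v_i,T_i)$ occurs in two trails. If $v_i$ is the first vertex of a trail on a $3$-face $T$, then $T=T_i$. Also, all edges at a link lie on $3$-faces. This gives two facts.
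\begin{enumerate}
\item[(T1)] Different trails that meet a $3$-face have different first vertices on that face.
\item[(T2)] If an edge on no $3$-face has an end $w$ on a trail, then $w$ is needy and that trail is the trail of $w$.
\end{enumerate}

The \emph{debt} $\delta(v)$ of a light vertex $v$ is $\frac12$ if the two vertices of $T_m-v_m$ are a big vertex and a donor, and is $1$ otherwise. The debt of any other needy vertex is $\frac15$ times the number of $5$-faces containing it, so it is at most $\frac35$.

Let $B$ be the set of big vertices. Let $L$ be the set of needy vertices whose trails have no neighbor on $C$.

\begin{lem}\label{key}
We have $\delta(L)\le\sigma(B)$.
\end{lem}

\begin{proof}
A \emph{sponsor} of $v\in L$ is a big vertex with a neighbor on the trail of $v$. For $U\subseteq B$, let $L(U)$ consist of the vertices of $L$ all of whose sponsors belong to $U$. Suppose that the lemma fails, and choose an inclusion-minimal, possibly empty, set $U$ with $\delta(L(U))>\sigma(U)$. By Lemma~\ref{surplus}, $L(U)\neq\emptyset$. Comparing $U$ with $U\setminus Q$ gives
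\begin{equation}\label{min}
\delta\bigl(\{v\in L(U): v\text{ has a sponsor in }Q\}\bigr)>\sigma(Q)
\qquad\text{for }\emptyset\ne Q\subseteq U.
\end{equation}

Let $W_0$ be the union of the trails of the vertices of $L(U)$. Let $W_1$ be the set of light vertices outside $W_0$ that share a $3$-face with a vertex of $W_0$, and put $W=W_0\cup W_1$. Every neighbor of a vertex of $W_0$ is interior, and is either a $4^-$-vertex or a member of $U$. We will color $G-W$ suitably and then extend the coloring to $W$.

\medskip\noindent\emph{Step 1: the vertices of $U$.}
Fix $z\in U$, of degree $d$ and on $k$ faces of degree $3$. Partition its neighbors into \emph{bundles}: two neighbors on a common $3$-face with $z$ form a bundle, and each remaining neighbor forms a bundle by itself. The number of bundles is $b=d-k\ge3$.

Let $j=j(z)$ be the number of neighbors of $z$ outside $W$, and let $s=s(z)$ be the number of bundles that meet $W$. Call an angle at $z$ \emph{external} if it belongs to a $4$-face or a $5$-face and both its edges lead to vertices outside $W$. Let $e=e(z)$ be the number of edges in external angles, and let $q$ be the sum of the shares of $z$ for these angles.

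By (T1) and (T2), the vertices of $L(U)$ sponsored by $z$ can be assigned to distinct edges from $z$ to $W$. Place each debt on the assigned edge. An edge from $z$ to $W$ lies on a $3$-face or ends at a needy vertex, so it lies on no $4$-face. For each non-external angle of a $5$-face at $z$, place the share $\frac15$ on one of its edges leading to $W$. Such an edge ends at a needy vertex that is not light, so it carries at most $\frac35+\frac25=1$. Every other edge to $W$ also carries at most $1$.

Thus \eqref{min} with $Q=\{z\}$ gives $(d-j)+q>2d-6-k$, that is,
\begin{equation}\label{count}
j-q<6-b.
\end{equation}
By \eqref{min} and Lemma~\ref{surplus}, $z$ has a neighbor in $W$, so not all its angles are external.

Suppose that $e>0$. A maximal run of $i$ external angles uses $i+1$ edges, so $q\le e-1$. Hence \eqref{count} gives $(j-e)+b\le4$. The $e$ edges lead to one-element bundles that miss $W$, so $s\le b-e$ and $j+s\le4$. There are at least two one-element bundles and $d\ge5$, so $b\ge4$. Therefore $j=e$.

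If $e=0$, then \eqref{count} gives $j\le5-b\le2$. Call $z$ \emph{tight} if $e=0$, $j=2$ and $b=s=3$. We have proved the following.
\begin{enumerate}
\item[(i)] Every $z\in U$ is tight, or satisfies $j\le1$, or satisfies $j+s\le4$.
\item[(ii)] Every vertex of $U_0=\{z\in U:e(z)=0\}$ has degree at most $2$ in $G-W$.
\item[(iii)] If an edge of a $3$-face joins $z\in U$ to a vertex outside $W$, then $z\in U_0$.
\end{enumerate}
For (iii), note that such an edge gives $j>e$.

\medskip\noindent\emph{Step 2: coloring $G-W$.}
Let $z$ be tight. Then $(d,k)$ is $(5,2)$ or $(6,3)$. So $z$ is on no $4$-face or $5$-face, and $\sigma(z)=d-3$. Its two neighbors outside $W$ lie on two different $3$-faces at $z$, each with exactly one vertex in $W$. Call these the \emph{side faces} of $z$. The third bundle consists of $d-4$ vertices of $W$.

Let $T=zwy$ be a side face, with $w\in W$ and $y\notin W$. Then $w\in W_0$. By (T1), exactly one vertex $v\in L(U)$ has a trail meeting $T$, and $(w,T)$ is one of the pairs $(v_i,T_i)$ of that trail. The interior vertex $y$ is not light, since otherwise $y\in W$. It is not a link, since otherwise the trail would continue to $y$. Hence either $y$ is a donor and $\delta(v)=\frac12$, or $y\in U$. In the second case $y\in U_0$ by (iii).

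Let $Q$ be the vertex set of a component of the subgraph induced by the tight vertices. We claim that $Q$ has a neighbor in $U_0\setminus Q$. If not, then for every side face $zwy$ with $z\in Q$, either the associated debt is $\frac12$, or $y\in Q$ and the face is also a side face of $y$. In the second case, divide the debt equally between $z$ and $y$. The trails meeting the third bundle of $z$ account for debt at most $d(z)-4$, by (T1) and (T2). So the left side of \eqref{min} is at most
\[
\sum_{z\in Q}\Bigl(d(z)-4+\tfrac12+\tfrac12\Bigr)=\sigma(Q),
\]
a contradiction. As all vertices of $Q$ have degree $2$ in $G-W$, it follows that $Q$ induces a path and that at most one edge joins $Q$ to $G-W-U_0$.

By minimality, superextend $\varphi$ to $G-W-U_0$. Color each such path $Q$ properly with $2$ and $3$, starting at the end with a colored neighbor if there is one. By (ii), the rest of $U_0$ can then be colored properly. Finally, make the coloring reduced. This gives a reduced superextension to $G-W$ in which no tight vertex has color $1$.

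\medskip\noindent\emph{Step 3: coloring $W$.}
First take the vertices of $W_1$. Then take those of $W_0$, in nonincreasing order of their distance in $G[W_0]$ from the set of needy vertices of $W_0$. Every vertex of $W_1$ has a later neighbor, and so does every link in $W_0$. Thus, when it is reached, a vertex of $W_1$ has at most two colored neighbors, and a vertex of $W_0$ has at most three. Color each vertex properly with $2$ or $3$ if possible, and give it color $1$ otherwise.

A vertex of $W$ that receives color $1$ has earlier neighbors of colors $2$ and $3$. It therefore has at most one earlier neighbor of color $1$, and none if it lies in $W_1$. So no monochromatic cycle is created. No monochromatic edge to $C$ is created either, since $W_0$ has no neighbor on $C$.

It remains to show that each interior vertex $z$ of color $1$ has at most two neighbors of color $1$. It has neighbors of colors $2$ and $3$, so this holds if $d(z)\le4$. If $z\in B\setminus U$, then $z$ has no neighbor in $W_0$ and gains no neighbor of color $1$ in this step.

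Let $z\in U$. Then $j\ge2$ and $z$ is not tight, so $j+s\le4$ by (i). At most $j-2$ neighbors of $z$ outside $W$ have color $1$. Each bundle contains at most one vertex of $W$ with color $1$, since the later of two would have two earlier neighbors of color $1$. Hence $z$ has at most $j-2+s\le2$ neighbors of color $1$.

We have superextended $\varphi$ to $G$, a contradiction.
\end{proof}

\section{Discharging Procedure}\label{discharge}

Give each vertex $v$ charge $2d(v)-6$, each inner face $f$ charge $d(f)-6$, and the outer face charge $|C|+6$. By Euler's formula, the total is $0$.

A \emph{leg} is an edge with exactly one end on $C$. Let $\lambda\ge1$ be the number of legs. We pool the charges of the outer face and of the vertices of $C$. Since $C$ has no chord, the pool holds $2\lambda+6-|C|$. The rules are as follows.

\begin{enumerate}[(R1)]
\item Each vertex $v$ gives $\tau(v,f)$ to each incident $5^-$-face $f$. For $v\in V(C)$, the pool pays.
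\item If a light vertex has debt $\frac12$, it receives $\frac12$ from the donor on the last $3$-face of its trail.
\item The pool gives $\delta(v)$ to each needy vertex $v\notin L$.
\end{enumerate}

We first consider the faces. Every $5^-$-face ends with charge $0$, and every $6^+$-face $f$ keeps $d(f)-6\ge0$.

Next we consider the interior vertices.
\begin{enumerate}[(1)]
\item A $3$-vertex $v$ ends with $-\delta(v)$ if $v\in L$, and with $0$ otherwise.
\item A $4$-vertex starts with $2$. By Lemma~\ref{fold}(a), it gives at most $\frac12$ to each $4$-face or $5$-face. If it is on no $3$-face, it gives at most $2$ in total. A link gives exactly $2$. A donor is on at most one $4$-face or $5$-face, and by (T1) it pays at most once in (R2). So it gives at most $1+\frac12+\frac12=2$.
\item A big vertex $z$ ends with $\sigma(z)$.
\end{enumerate}
By Lemma~\ref{key}, the total final charge of the interior vertices is nonnegative. Let $R$ be $2\lambda$ minus everything paid by the pool. The pool ends with $R+6-|C|$, and therefore
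\begin{equation}\label{goal}
R+\sum_{f:\ d(f)\ge6}\bigl(d(f)-6\bigr)\le |C|-6,
\end{equation}
where the sum is over inner faces.

Finally we consider the pool. Order the legs cyclically around $C$. Two consecutive legs and the segment of $C$ between them form a part of a facial walk, which we call a \emph{gap}. There are $\lambda$ gaps; if $\lambda=1$, the only gap contains all of $C$ and uses the leg twice. A \emph{$k$-gap} is a gap of a $k$-face. For a given gap, let $t$ be the number of edges of $C$ in it. Then $t\le k-2$, and the values of $t$ sum to $|C|$.

Give each gap $2$, and charge the payments of the pool to the gaps as follows.
\begin{itemize}
\item Each gap pays the shares of its $t+1$ vertices on $C$ for its face, if that face is a $5^-$-face.
\item A $3$-gap pays the debts of all needy vertices whose trails meet its face. It receives $\frac12$ from each of its two neighboring gaps, which are $6^+$-gaps.
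\item If a leg lies on no $3$-face and ends at a needy vertex $v$, the gap on each side of it pays $\delta(v)/2$.
\end{itemize}
By (T2), every payment in (R3) is covered at least once. So $R$ is at least the sum of the resulting \emph{balances} of the gaps, which we now estimate.

\begin{enumerate}[(1)]
\item A $3$-gap pays $t+1$ in shares and, by (T1), at most $2-t$ in debts. Its balance is at least $2+1-3=0$.
\item A $4$-gap pays only shares. If $t=0$, its balance is at least $1$. If $t=1$, it pays two shares. If $t=2$, it pays $\frac12$ for each of two opposite vertices of $C$, and one further share. Thus, for $t\ge1$, its balance is at least $0$. It is at least $\frac12$ if one of its legs ends at an interior $4^+$-vertex.
\item The legs of a $5$-gap lie on no $3$-face and do not end at light vertices. Its balance is at least $2-\frac45-2\cdot\frac3{10}=\frac35$.
\item A $6^+$-gap pays at most $\frac12$ at each of its two legs. Its balance is at least $1$.
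\end{enumerate}

In particular $R\ge0$, so $|C|\ge6$ by \eqref{goal}. If $|C|=6$, then \eqref{goal} excludes $5^+$-gaps, and hence also $3$-gaps. Then every edge of $C$ lies on a $4$-face, contrary to admissibility.

Thus $|C|=7$, and the right side of \eqref{goal} is $1$. There is at most one $5^+$-gap, since $\frac35+\frac35>1$. There is no $5$-gap: it has $t\le3$, so it would have a neighboring gap, and that would be a second $5^+$-gap.

Suppose that there is a $6^+$-gap. Its balance is at most $1$, so it pays something at one of its legs. If this leg lies on a $3$-face, both neighbors of that $3$-gap are the unique $6^+$-gap, and $\lambda=2$. Otherwise the leg ends at a needy vertex, so it has a $5^+$-gap on both sides, and $\lambda=1$. In either case the $6^+$-gap has $t\ge6$. Its face then has degree at least $8$, contradicting \eqref{goal}.

Hence all gaps are $4$-gaps. Let $n_i$ be the number with $t=i$, so that $n_1+2n_2=7$. For each gap, take the rest of its facial walk, which has length $2-t$. These pieces form a closed walk of odd length $2n_0+n_1$, all of whose edges lie on $4$-faces. The walk contains an odd cycle, and this cannot be a triangle or a $5$-cycle. Therefore $2n_0+n_1\ge7$.

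If $n_0\ge2$, then $R\ge2$, contradicting \eqref{goal}. If $n_0=1$, the legs of the gap with $t=0$ end at opposite vertices of its face. By Lemma~\ref{fold}(a), one of these is a $4^+$-vertex. The other gap at that leg has balance at least $\frac12$, so $R\ge\frac32$, again contradicting \eqref{goal}.

Thus $n_0=0$, $n_1=7$ and $n_2=0$. The closed walk is a $7$-cycle $Y$ of interior vertices, and the legs form a perfect matching between $V(C)$ and $V(Y)$. The cycle $Y$ has no chord, since a chord would put an edge of a $4$-face on a triangle or a $5$-cycle.

Each vertex of $Y$ has two colors available that differ from the color of its neighbor on $C$. Since $\varphi$ is nonconstant, some consecutive vertices $y,y'$ of $Y$ have different lists. Give $y$ an available color missing from the list of $y'$, and color the rest of $Y$ properly in cyclic order, ending at $y'$. By minimality, this coloring of $Y$ superextends to $G-V(C)$. Together with $\varphi$, it gives a superextension to $G$. This contradiction proves Theorem~\ref{ext}. \qed

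\end{document}
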